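\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Why do polynomially many colors guarantee a rainbow matching?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the edges of an $r$-uniform multi-hypergraph are colored so that each color class consists of $t$ disjoint edges. Glebov, Sudakov and Szab\'o proved that, for fixed $r$, a number of colors polynomial in $t$ forces $t$ disjoint edges of distinct colors. In this note we give a half-page, self-contained proof of their theorem. It shows that more than $\binom{rt}{r}$ colors suffice, which also sharpens the later bounds of Munh\'a Correia, Sudakov and Tomon and of Pohoata, Sauermann and Zakharov. For $r$-partite hypergraphs, a variant shows that more than $t^r$ colors suffice.
\end{abstract}

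\maketitle

\section{Introduction}

By an \emph{$r$-graph} we mean a finite $r$-uniform hypergraph in which edges may be repeated. It is \emph{$r$-partite} if its vertices are split into parts $V_1,\dots,V_r$ and each edge has exactly one vertex in each part. A \emph{$t$-matching} consists of $t$ pairwise disjoint edges. When the edges are colored, a set of edges, disjoint or not, is \emph{rainbow} if no color occurs in it twice.

An $r$-graph is \emph{$(f,t)$-colored} if its edges are partitioned into $f$ color classes, each of them a $t$-matching. Let $F(r,t)$ be the maximum $f$ for which some $(f,t)$-colored $r$-graph has no rainbow $t$-matching, and let $f(r,t)\le F(r,t)$ be the same maximum over $r$-partite $r$-graphs. The study of these functions began with Aharoni and Berger~\cite{AB}, who showed that $f(2,t)=2t-2$ and $f(r,2)=2^{r-1}$. Alon~\cite{A11} disproved their conjectured formula for $f(r,t)$ and gave an upper bound on $F(r,t)$ that is superexponential in $t$. The first polynomial bound is the main theorem of Glebov, Sudakov and Szab\'o~\cite{GSS}: for all $r,t\ge2$,
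\begin{equation}\label{eq:GSS}
f(r,t)\le F(r,t)<(r+1)^{2r+1}t^{2r+1}.
\end{equation}
Their paper contains two proofs of a bound of this order. One partitions the edges repeatedly by means of vertex covers, and the other contracts pairs of vertices until few vertices remain.

Two further proofs have given stronger estimates. Munh\'a Correia, Sudakov and Tomon~\cite{MST} obtained $F(r,t)\le(t-1)\binom{rt}{r}$ from exterior algebra and an inductive lower bound on the flattening rank of semi-diagonal tensors. Pohoata, Sauermann and Zakharov~\cite{PSZ} obtained $F(r,t)\le(rt+t)^r$ from a decomposition into spread families, a weighting argument with Hall's theorem, and a greedy completion. They also showed that $t^r$ is the true order of both functions for fixed $r\ge3$.

We give a proof which needs no algebra, no decomposition and no quoted result. It consists of an extremal choice of a rainbow set, a random ordering of the vertices and an exchange of one edge.

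\begin{theorem}\label{thm:main}
For all integers $r,t\ge2$,
\[F(r,t)\le\binom{rt}{r}.\]
\end{theorem}

Since $\binom{rt}{r}\le(rt)^r<((r+1)t)^{2r+1}$, Theorem~\ref{thm:main} implies~\eqref{eq:GSS}. The other two bounds stated in the introduction of~\cite{GSS} as theorems follow as well, because
\[(rt)^r<(r+1)^{r+1}(t-1)t^{2r}\qquad\text{and}\qquad\binom{rt}{r}\le2^{rt}<8^{rt}.\]
Theorem~\ref{thm:main} improves the bound of~\cite{MST} by a factor of $t-1$, and that of~\cite{PSZ} by a factor of more than $r!$.

For $r$-partite $r$-graphs, the method of~\cite{MST} was adapted in~\cite{PSZ} to give $f(r,t)\le(t-1)t^r$. A count of dimensions in place of the random ordering removes the factor $t-1$ here too. This is not needed for~\eqref{eq:GSS}.

\begin{theorem}\label{thm:partite}
For all integers $r,t\ge2$,
\[f(r,t)\le t^r.\]
\end{theorem}

The ingredients have a history. The random ordering is the classical proof (see Katona~\cite{K}) of the set-pair inequality of Bollob\'as~\cite{B}, and Section~\ref{sec:partite} in effect reproves a case of Alon's partite version of that inequality~\cite{A85}. Lemma~\ref{lem:swap} is the usual exchange argument for representative families, a notion due to Monien~\cite{M}; see~\cite[Chapter~12]{C} for its use in set packing. Related edge-by-edge replacements occur in~\cite{GSS,MST,PSZ}. Choosing an extremal rainbow set is familiar from the colorful Helly and Carath\'eodory theorems~\cite{Ba}. Closest to our use of it is the bound of Pohoata, Yang and Zhang~\cite{PYZ} on colorful Helly numbers in terms of induced matchings. Set-pair inequalities have been applied to neighboring problems in~\cite{BFKY,L}. Our contribution is to combine these ideas so as to obtain a representative family that is itself rainbow.

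\medskip
\noindent{\bf Notation.}
Fix $r,t\ge2$ and an $r$-graph $G$. Copies of the same $r$-set count as different edges. Two sets of vertices \emph{meet} if they intersect, and otherwise they \emph{miss} each other. A \emph{blocker} of a set $R\subseteq E(G)$ is a set of vertices which is the union of $t-1$ pairwise disjoint edges of $G$ and which meets every edge of $R$. Thus a blocker has $r(t-1)$ vertices, and adding an edge to $R$ never creates a new blocker.

\section{The bound for arbitrary $r$-graphs}

In this section we prove Theorem~\ref{thm:main}. The idea is that a rainbow set with the fewest blockers can be taken so small that it omits a color, and that it can then stand in for the edges of the omitted color. The following lemma carries out the substitution.

\begin{lemma}\label{lem:swap}
Let $R\subseteq E(G)$ and let $M$ be a $t$-matching in $G$. If every blocker of $R$ is a blocker of $M$, then $R$ contains a $t$-matching.
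\end{lemma}

\begin{proof}
Among the $t$-matchings in $R\cup M$, choose one, $N$, with the fewest edges outside $R$. Suppose that $N$ has an edge $e\notin R$, so that $e\in M$. The union $B$ of the other $t-1$ edges of $N$ misses $e$. Hence $B$ is not a blocker of $M$, and therefore not a blocker of $R$. So some edge of $R$ misses $B$, and putting this edge in place of $e$ contradicts the choice of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be an $(f,t)$-colored $r$-graph with $f>\binom{rt}{r}$. Choose a rainbow set $R\subseteq E(G)$ with the fewest blockers and, subject to this, with the fewest edges.

For each $e\in R$, the set $R\setminus\{e\}$ has more blockers than $R$. So there is a set $B_e$ of $r(t-1)$ vertices which misses $e$ and meets every other edge of $R$. Order the vertices of $G$ uniformly at random. The event that all of $e$ precedes all of $B_e$ has probability $1/\binom{rt}{r}$. These events cannot occur for two different edges $e,e'\in R$ at once, since a vertex of $e\cap B_{e'}$ would then come both before and after a vertex of $e'\cap B_e$. Hence $|R|\le\binom{rt}{r}<f$.

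It follows that some color class $M$ has no edge in $R$. For each $e\in M$ the set $R\cup\{e\}$ is rainbow, so it cannot have fewer blockers than $R$. Thus every blocker of $R$ meets every edge of $M$. By Lemma~\ref{lem:swap}, the rainbow set $R$ contains a $t$-matching.
\end{proof}

\section{The bound for $r$-partite $r$-graphs}\label{sec:partite}

In an $r$-partite $r$-graph, a blocker has exactly $t-1$ vertices in each part. To make use of this, we keep Lemma~\ref{lem:swap} and choose $R$ by linear independence.

\begin{proof}[Proof of Theorem~\ref{thm:partite}]
Let $G$ be an $(f,t)$-colored $r$-partite $r$-graph with parts $V_1,\dots,V_r$ and with $f>t^r$. Identify the vertices with distinct real numbers. To an edge $e=(x_1,\dots,x_r)\in V_1\times\dots\times V_r$ assign the vector
\[w(e)=\bigl(x_1^{a_1}\cdots x_r^{a_r}\bigr)_{0\le a_1,\dots,a_r\le t-1}\in\mathbb{R}^{t^r}.\]
Let $R$ be a largest rainbow set of edges whose vectors are linearly independent. Then $|R|\le t^r<f$, so some color class $M$ has no edge in $R$. By the maximality of $R$, the vector of each edge of $M$ lies in the span of the vectors of the edges of $R$.

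Let $B$ be a blocker of $R$. The polynomial
\[P(x_1,\dots,x_r)=\prod_{i=1}^r\ \prod_{b\in B\cap V_i}(x_i-b)\]
has degree $t-1$ in each variable, so $P(e)$ is a linear function of $w(e)$. Moreover, $P(e)=0$ exactly when $e$ meets $B$. As $P$ vanishes on $R$, it vanishes on $M$, and so $B$ is a blocker of $M$. By Lemma~\ref{lem:swap}, the rainbow set $R$ contains a $t$-matching.
\end{proof}

\section{Concluding remarks and an open problem}

For $t=2$, Theorem~\ref{thm:main} is within a factor of two of the truth, as the $\frac12\binom{2r}{r}$ partitions of a $2r$-set into two $r$-sets show. The same holds for Theorem~\ref{thm:partite}, since $f(r,2)=2^{r-1}$. For $r=2$, on the other hand, both functions are known to be linear in $t$ (see the discussion in~\cite{PSZ}), so our bounds do not have the right order there.

For $r\ge3$ and $t\ge2r$, a construction in~\cite{PSZ} gives $f(r,t)\ge(\lfloor t/r\rfloor-1)^r$. Thus, for fixed $r\ge3$ and $t\to\infty$,
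\[\bigl(r^{-r}-o(1)\bigr)t^r\le f(r,t)\le t^r\qquad\text{and}\qquad f(r,t)\le F(r,t)\le\frac{r^r}{r!}\,t^r.\]
It would be interesting to know whether $f(r,t)/t^r$ and $F(r,t)/t^r$ converge, and how the limits depend on $r$.

\begin{thebibliography}{99}

\bibitem{AB} R.~Aharoni and E.~Berger, Rainbow matchings in $r$-partite $r$-graphs, \emph{Electron. J. Combin.} 16 (2009), R119.

\bibitem{A85} N.~Alon, An extremal problem for sets with applications to graph theory, \emph{J. Combin. Theory Ser. A} 40 (1985), 82--89.

\bibitem{A11} N.~Alon, Multicolored matchings in hypergraphs, \emph{Mosc. J. Comb. Number Theory} 1 (2011), 3--10.

\bibitem{Ba} I.~B\'ar\'any, A generalization of Carath\'eodory's theorem, \emph{Discrete Math.} 40 (1982), 141--152.

\bibitem{B} B.~Bollob\'as, On generalized graphs, \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 447--452.

\bibitem{BFKY} C.~Bowtell, A.~Freschi, G.~Kronenberg and J.~Yan, A note on improved bounds for hypergraph rainbow matching problems, arXiv:2501.03216.

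\bibitem{C} M.~Cygan, F.~V.~Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh, \emph{Parameterized Algorithms}, Springer, 2015.

\bibitem{GSS} R.~Glebov, B.~Sudakov and T.~Szab\'o, How many colors guarantee a rainbow matching?, \emph{Electron. J. Combin.} 21(1) (2014), P1.27; arXiv:1211.0793.

\bibitem{K} G.~O.~H.~Katona, Solution of a problem of A.~Ehrenfeucht and J.~Mycielski, \emph{J. Combin. Theory Ser. A} 17 (1974), 265--266.

\bibitem{L} A.~Lew, Collapsibility of simplicial complexes of hypergraphs, arXiv:1810.11802.

\bibitem{M} B.~Monien, How to find long paths efficiently, \emph{Ann. Discrete Math.} 25 (1985), 239--254.

\bibitem{MST} D.~Munh\'a Correia, B.~Sudakov and I.~Tomon, Flattening rank and its combinatorial applications, \emph{Linear Algebra Appl.} 625 (2021), 113--125; arXiv:2103.03217.

\bibitem{PSZ} C.~Pohoata, L.~Sauermann and D.~Zakharov, Sharp bounds for rainbow matchings in hypergraphs, arXiv:2212.07580.

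\bibitem{PYZ} C.~Pohoata, K.~Yang and S.~Zhang, Colorful Helly via induced matchings, arXiv:2501.17149.

\end{thebibliography}

\end{document}
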